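\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\hgt}{\operatorname{ht}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Stopping Sets of All Sizes and Exact Erasure Performance of Product Codes with MDS Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the product of two MDS codes $[n_1,k_1,d_1]$ and $[n_2,k_2,d_2]$ under iterative row-column erasure decoding. Jardel and Boutros enumerated its stopping sets up to the size $(d_1+1)(d_2+1)$, for a restricted range of distances. We give one formula that is valid for every size and every pair of distances. We then determine the joint distribution of the number of erasures before and after decoding. This replaces the union bound by the exact word and symbol error probabilities at every finite length. All these quantities are computed in time polynomial in $N=n_1n_2$ and in $\binom{\delta_1+\delta_2}{\delta_1}$, where $\delta_i=\min(d_i,k_i)$. In particular, the time is at most $2^{O(\sqrt{d_1d_2})}N^{O(1)}$, with an exponent of $N$ that does not depend on the distances. The same algorithm counts $d$-regular bipartite graphs on $n+n$ labeled vertices in time $2^{O(d)}n^{O(1)}$.
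\end{abstract}

\section{Introduction}
Storage systems protect data with codes of short or moderate length, at failure rates too small to be simulated. Product codes \cite{Elias} with Reed-Solomon components are a common choice, because they can be decoded one row or one column at a time. On an erasure channel, such a decoder fails exactly when the erased positions contain a stopping set. Di et al.\ turned this observation into an exact finite-length analysis of LDPC ensembles \cite{Di}.

For product codes, the known results cover small patterns or large lengths. Sendrier counted erasure patterns of weight below $d_1d_2+\min(d_1,d_2)$ \cite{Sendrier}. Tolhuizen determined the first terms of the weight enumerator \cite{Tolhuizen}, and Rosnes analyzed stopping sets for binary components \cite{Rosnes}. The asymptotic behavior of the decoder was studied in \cite{SSV}, \cite{Justesen}. When $d_1=d_2=2$, the correctable patterns are the forests of a complete bipartite graph, and these can be counted exactly \cite{Stones}.

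The closest work is that of Jardel and Boutros \cite[Theorems 2 and 3]{JB}. By a case analysis, they found the number $\tau_w$ of stopping sets of size $w\le(d_1+1)(d_2+1)$, provided that $d_1=d_2$, or $2<d_1<d_2<3d_1-1$, or $2=d_1<d_2<7$. They derived a union bound from it, and they described the exact count of uncorrectable patterns as tractable for $N\le25$ and very difficult for $N=144$. Holzbaur, Bartz, and Wachter-Zeh later related the stall patterns of staircase codes to binary matrices with prescribed row and column sums \cite{HBW}. In November 2026, Chvanov and Malkovsky noted that no closed formula was known for the probability that a stall pattern exists, or for its expected size \cite{CM26}.

Matrices with prescribed line sums have their own literature. Read \cite{Read} and Gessel \cite{Gessel} counted them with symmetric functions. Dynamic programming \cite{MH} and first-order model counting \cite{Kuzelka} take polynomial time when the constraints on the line sums are bounded, but the degree of the polynomial grows with the bound. For regular graphs of a fixed degree, Gessel proved that linear recurrences exist. Chyzak and Mishna computed them up to degree $7$ by a reduction method whose termination is not guaranteed \cite{ChM}. These works count graphs with constrained degrees. They do not count the graphs that contain a subgraph of large minimum degree, which is what the error probability requires.

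\subsection{Paper content and structure}
We use three tools, and each has a known origin. The enumeration of stopping sets rests on the dual Cauchy identity, as in \cite{Read}, \cite{Gessel}. The analysis of the decoder is an inclusion-exclusion over the decodable rows and columns. It is modeled on Robinson's count of acyclic digraphs by their sources \cite{Robinson}. The algorithm uses integration by parts, in the manner of the Griffiths-Dwork reduction \cite{Griffiths} and of \cite{ChM}. We add a diagonal polynomial to force the reduction to terminate, an idea borrowed from the deformation method for zeta functions \cite{Lauder}. Every statement that we need is proved below.

Section~\ref{sec_not} fixes the notation. Stopping sets are enumerated in Section~\ref{sec_enum}. The counting algorithm is described in Section~\ref{sec_algo}. Section~\ref{sec_perf} gives the exact performance of the decoder and the cost of computing it. The last section states what remains open.

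\subsection{Main results}
Our results are the following.
\begin{itemize}
\item The number of stopping sets of every size and of every rectangular support, with no condition on $d_1$ and $d_2$. See Theorem~\ref{th_tau} and Proposition~\ref{prop_shapes}.
\item An algorithm that counts weighted binary matrices with column sums at most $a$ and row sums at most $b$, in time polynomial in their dimensions and in $\binom{a+b}{a}$. See Theorem~\ref{th_algo}.
\item An explicit recursion for the number of patterns of $s$ erasures that leave $w$ erasures after decoding, for all $s$ and $w$. It gives the exact word and symbol error probabilities, which are the two quantities mentioned in \cite{CM26}. See Theorem~\ref{th_rec} and Corollary~\ref{cor_perf}.
\item The computation of this whole table in time $2^{O(\sqrt{d_1d_2})}N^{O(1)}$, and in polynomial time as soon as one of $d_1,d_2,k_1,k_2$ is bounded. See Theorem~\ref{th_main} and Corollary~\ref{cor_time}.
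\end{itemize}

\section{Mathematical notation and terminology}\label{sec_not}
The column code has parameters $[n_1,k_1,d_1]$ and the row code has parameters $[n_2,k_2,d_2]$, where $k_i=n_i-d_i+1$ and $1\le d_i\le n_i$. The product code has length $N=n_1n_2$. An erasure pattern $X$ is a set of positions, which we identify with a binary matrix. Its weight is $|X|$. A \emph{line} is a row or a column. A row is \emph{light} if its weight is less than $d_2$, and a column is light if its weight is less than $d_1$. The other lines are \emph{heavy}. The decoder fills the erasures of light lines until no further progress is possible.

\begin{definition}
A \emph{stopping set} is a non-empty pattern in which every non-zero line is heavy. Its \emph{rectangular support} is formed by its non-zero rows and columns. The \emph{core} of a pattern $X$, written $\core(X)$, is the union of all stopping sets contained in $X$.
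\end{definition}

These are the type II stopping sets of \cite{JB}. The decoder never fills a position of the core, since both lines through that position remain heavy. When it halts, the remaining erasures form a stopping set or the empty set. Hence they form exactly $\core(X)$.

Only the two thresholds enter this description. Our results therefore hold for bounded-distance erasure decoding of arbitrary components, if $k_i$ is read as $n_i-d_i+1$. They also hold for miscorrection-free decoding of errors, if $d_i$ is first replaced by $\lfloor(d_i+1)/2\rfloor$.

The number of stopping sets of size $w$ is $\tau_w$. The number of $\ell_1\times\ell_2$ binary matrices of weight $w$ with no light line is $\sigma(\ell_1,\ell_2,w)$. The number of $n_1\times n_2$ patterns with $|X|=s$ and $|\core(X)|=w$ is $\Psi_{s,w}$. Thus $\tau_w=\Psi_{w,w}$ for $w\ge1$.

For a sequence $\mu=(\mu_1,\mu_2,\ldots)$ in $\N=\{0,1,\ldots\}$ with finitely many non-zero terms, we write
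\[
\|\mu\|=\sum_r r\mu_r,\qquad \mu!=\prod_r\mu_r!,\qquad c^\mu=\prod_r c_r^{\mu_r},\qquad\text{where } c_r=\frac{(-1)^{r-1}}{r}.
\]
The sequences with $\|\mu\|=w$ are the partitions of the integer $w$. The coefficient of $t^m$ in $P$ is $[t^m]P$. Running times are counted in bit operations, and all implied constants are absolute.

\section{Enumeration of stopping sets}\label{sec_enum}
\subsection{Matrices with weighted line sums}
Let $f=(f_h)_{h\ge0}$ and $g=(g_h)_{h\ge0}$ be sequences of numbers or of polynomials. If a binary $i\times j$ matrix $X$ has row sums $h_1,\ldots,h_i$ and column sums $h'_1,\ldots,h'_j$, put
\[
\omega(X)=f_{h_1}\cdots f_{h_i}\,g_{h'_1}\cdots g_{h'_j},\qquad Z_{i,j}(f,g)=\sum_{X\in\{0,1\}^{i\times j}}\omega(X).
\]

\begin{definition}
Take $\mu_r$ distinguishable items of size $r$, for each $r\ge1$, and place them in $\ell$ distinguishable boxes. The \emph{load} of a box is the total size of its items. We denote by $B_\mu(\ell;f)$ the sum, over all placements, of the product of the $\ell$ factors $f_{\text{load}}$. For a set $I\subseteq\N$, $B_\mu(\ell;I)$ is the number of placements with all loads in $I$.
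\end{definition}

By the product rule for exponential generating functions,
\begin{equation}\label{eq_B}
B_\mu(\ell;f)=\mu!\,[x^\mu]\Big(\sum_\nu f_{\|\nu\|}\frac{x^\nu}{\nu!}\Big)^{\ell},\qquad x^\nu=\prod_r x_r^{\nu_r}.
\end{equation}
The next lemma is a form of a classical identity \cite{Read}, \cite{Gessel}. It separates the rows from the columns.

\begin{lemma}\label{lem_cauchy}
For all $i,j,w\ge0$,
\[
\sum_{X\in\{0,1\}^{i\times j},\ |X|=w}\omega(X)=\sum_{\|\mu\|=w}\frac{c^\mu}{\mu!}\,B_\mu(i;f)\,B_\mu(j;g).
\]
\end{lemma}
\begin{proof}
Let $\xi_1,\ldots,\xi_i,\eta_1,\ldots,\eta_j$ be indeterminates, and let $p_r$ denote the sum of $r$-th powers. Since $\log(1+t)=\sum_r c_rt^r$, we have
\[
\prod_{\rho,\gamma}(1+\xi_\rho\eta_\gamma)=\exp\Big(\sum_r c_r\,p_r(\xi)p_r(\eta)\Big)=\sum_\mu\frac{c^\mu}{\mu!}\prod_r p_r(\xi)^{\mu_r}\prod_r p_r(\eta)^{\mu_r}.
\]
Keep the terms of degree $w$ in $\xi$. Apply the linear map that sends $\prod_\rho\xi_\rho^{h_\rho}\prod_\gamma\eta_\gamma^{h'_\gamma}$ to $\prod_\rho f_{h_\rho}\prod_\gamma g_{h'_\gamma}$. On the left, each matrix $X$ of weight $w$ contributes $\omega(X)$. On the right, expanding $\prod_r p_r(\xi)^{\mu_r}$ chooses a box $\rho$ for each item, and the exponent of $\xi_\rho$ is the load of that box. This product therefore yields $B_\mu(i;f)$. In the same way, the product in $\eta$ yields $B_\mu(j;g)$.
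\end{proof}

\subsection{Stopping sets of all sizes}
We first identify the supports that occur. The necessity of the condition below is well known, see e.g.\ \cite{HBW}.

\begin{proposition}\label{prop_shapes}
Let $\ell_1,\ell_2\ge1$. Then $\sigma(\ell_1,\ell_2,w)>0$ if and only if
\begin{equation}\label{eq_shapes}
\max(d_2\ell_1,d_1\ell_2)\le w\le\ell_1\ell_2.
\end{equation}
\end{proposition}
\begin{proof}
Summing the weights of the rows, and then those of the columns, shows that (\ref{eq_shapes}) is necessary. Conversely, choose a matrix of weight $w$ that minimizes the sum of the squares of all line weights. If two row weights differed by at least $2$, we could move a one from the heavier row to the other within some column. This would decrease the sum. So every row has weight at least $\lfloor w/\ell_1\rfloor\ge d_2$. Likewise, every column has weight at least $d_1$.
\end{proof}

\begin{theorem}\label{th_tau}
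Let $n_1,n_2,d_1,d_2$ be arbitrary, let $w\ge1$, and let $I_i=\{0\}\cup\{d_i,d_i+1,\ldots\}$. Then
\begin{equation}\label{eq_tau1}
\tau_w=\sum_{\|\mu\|=w}\frac{c^\mu}{\mu!}\,B_\mu(n_1;I_2)\,B_\mu(n_2;I_1).
\end{equation}
When stopping sets are sorted by rectangular support, we have
\begin{equation}\label{eq_tau2}
\tau_w=\sum_{\ell_1,\ell_2}\binom{n_1}{\ell_1}\binom{n_2}{\ell_2}\sigma(\ell_1,\ell_2,w),
\end{equation}
where the sum runs over the positive pairs that satisfy (\ref{eq_shapes}). For such a pair, with $\beta=\ell_1\ell_2-w$,
\begin{equation}\label{eq_sigma}
\sigma(\ell_1,\ell_2,w)=\sum_{\|\mu\|=\beta}\frac{c^\mu}{\mu!}\,B_\mu\big(\ell_1;[0,\ell_2-d_2]\big)\,B_\mu\big(\ell_2;[0,\ell_1-d_1]\big).
\end{equation}
Only partitions whose parts are at most $\min(\ell_1-d_1,\ell_2-d_2)$ contribute to (\ref{eq_sigma}).
\end{theorem}
\begin{proof}
A non-empty pattern is a stopping set if and only if its row sums lie in $I_2$ and its column sums lie in $I_1$. Lemma~\ref{lem_cauchy} gives (\ref{eq_tau1}). Choosing the support gives (\ref{eq_tau2}). An $\ell_1\times\ell_2$ matrix has no light line if and only if each row has at most $\ell_2-d_2$ zeros and each column has at most $\ell_1-d_1$ zeros. Lemma~\ref{lem_cauchy}, applied to the complementary matrix of weight $\beta$, gives (\ref{eq_sigma}). Finally, an item cannot be placed if its size exceeds the largest permitted load.
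\end{proof}

\begin{example}
For $\ell_1=d_1+1$, the sum (\ref{eq_sigma}) has a single term:
\begin{equation}\label{eq_one}
\sigma(d_1+1,\ell_2,w)=\binom{\ell_2}{\beta}\,\beta!\,[t^\beta]\Big(\sum_{h=0}^{\ell_2-d_2}\frac{t^h}{h!}\Big)^{d_1+1}.
\end{equation}
This covers most of the cases treated in \cite{JB}, and it corrects one of them. For $(d_1,d_2)=(2,5)$, it gives $\sigma(3,7,18)=35\cdot24=840$. Case C of Theorem~3 in the arXiv version of \cite{JB} gives $210$, because it omits the matrices with two zeros in a row.
\end{example}

\begin{example}
For $\ell_1=d_1+2$ and $\ell_2=d_2+2$, an item of size $2$ fills its box. Hence
\begin{equation}\label{eq_two}
\sigma(\ell_1,\ell_2,w)=\sum_{\substack{\mu_1+2\mu_2=\beta\\ \mu_2\le\min(\ell_1,\ell_2)}}\frac{(-1)^{\mu_2}\mu_1!}{2^{\mu_2}\mu_2!}\prod_{i=1}^{2}\frac{\ell_i!}{(\ell_i-\mu_2)!}\,[t^{\mu_1}]\Big(1+t+\frac{t^2}{2}\Big)^{\ell_i-\mu_2}.
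\end{equation}
Take $d_1=d_2=3$. We get $\sigma(5,5,16)=22650$, in agreement with \cite[Lemma 4]{JB}. For $w=17$, the first size beyond the range of \cite{JB}, we get
\[
\sigma(5,5,17)=98437.5-36000+6075-600+37.5=67950,
\]
and (\ref{eq_one}) gives $\sigma(4,5,17)=600$. For the code $[12,10,3]^{\otimes2}$, it follows that
\[
\tau_{17}=1200\binom{12}{4}\binom{12}{5}+67950\binom{12}{5}^2=43\,093\,036\,800.
\]
\end{example}

\section{A counting algorithm for bounded line sums}\label{sec_algo}
The number of partitions in Lemma~\ref{lem_cauchy} is large. Even when the line sums are bounded by $d$, a term-by-term evaluation of $Z_{n,n}$ takes time $n^{\Theta(d)}$ for fixed $d$. This section removes $d$ from the exponent of $n$.

\subsection{Formal Gaussian moments}
Let $1\le a\le b$. Assume that $f_h=0$ for $h>b$ and that $g_h=0$ for $h>a$. Introduce $2a$ variables $x_1,\ldots,x_a,y_1,\ldots,y_a$, and the polynomials
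\[
F=\sum_{\mu\in\N^a}f_{\|\mu\|}\frac{x^\mu}{\mu!},\qquad G=\sum_{\mu\in\N^a}g_{\|\mu\|}\frac{y^\mu}{\mu!}.
\]
Define a linear form $\E$ on polynomials by $\E[x^\mu y^\mu]=\mu!\,c^\mu$ and $\E[x^\mu y^\nu]=0$ for $\mu\ne\nu$. The variables $x_r$ and $y_r$ are called \emph{partners}. If $v$ is one of them, we write $\bar v$ for the other and we put $c_v=c_r$.

\begin{lemma}\label{lem_gauss}
We have $Z_{i,j}(f,g)=\E[F^iG^j]$. Moreover, for every variable $v$ and every polynomial $U$,
\begin{equation}\label{eq_ibp}
\E[\bar v\,U]=c_v\,\E[\partial_vU].
\end{equation}
\end{lemma}
\begin{proof}
Sum Lemma~\ref{lem_cauchy} over $w$. Since $B_\mu(j;g)=0$ whenever $\mu$ has a part larger than $a$, we may restrict to $\mu\in\N^a$. By (\ref{eq_B}), the sum equals $\sum_\mu\mu!\,c^\mu\,[x^\mu]F^i\,[y^\mu]G^j$, which is $\E[F^iG^j]$.

By linearity and symmetry, it suffices to check (\ref{eq_ibp}) for $v=x_r$ and a monomial $U$. Both sides vanish unless $U=x_rx^\mu y^\mu$ for some $\mu$. In that case, both equal $(\mu_r+1)c_r\,\mu!\,c^\mu$.
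\end{proof}

\subsection{The algorithm}
For $v\in\{x_r,y_r\}$, put $e_v=e_r=\lfloor b/r\rfloor+2$, and note that $e_v\ge3$. The \emph{height} of a monomial $Q$ is
\[
\hgt(Q)=\sum_v\frac{\deg_vQ}{e_v}.
\]
We call $Q$ \emph{reduced} if $\deg_vQ\le e_v-2$ for all $v$. Put $\kappa=\binom{a+b}{a}$, so that $\kappa\ge2^a$ and $\kappa>b$.

\begin{lemma}\label{lem_height}
\begin{enumerate}
\item There are at most $\kappa^2$ reduced monomials, and each has height less than $2a$.
\item Every monomial of $F$ or $G$ is reduced and has height at most $1$.
\item There are at most $2\kappa^7$ monomials of height at most $2a+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of reduced monomials is $\prod_{r=1}^a(\lfloor b/r\rfloor+1)^2\le\prod_{r=1}^a\big(\frac{b+r}{r}\big)^2=\kappa^2$. Each of the $2a$ variables contributes less than $1$ to the height of such a monomial.

The exponent $\mu$ of a monomial of $F$ or $G$ satisfies $\sum_r r\mu_r\le b$. Hence $\mu_r\le\lfloor b/r\rfloor$ and $\sum_r\mu_r/e_r\le\sum_r r\mu_r/b\le1$.

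Every monomial is the product of a reduced monomial and of $\prod_v v^{(e_v-1)m_v}$, for some $m_v\in\N$. Since $\hgt(v^{e_v-1})\ge2/3$, a height of at most $2a+1$ forces $\sum_vm_v\le3a+1$. This leaves $\binom{5a+1}{2a}\le2^{5a+1}\le2\kappa^5$ choices for $(m_v)$.
\end{proof}

We now embed $\E[F^iG^j]$ in a larger family of moments. Let
\[
\Theta=\sum_v v^{e_v},\qquad T_{i,j,m}(Q)=\E[Q\,F^iG^j\,\Theta^m],
\]
where $T_{i,j,m}$ is linear in $Q$. The value that we want is $T_{i,j,0}(1)$. For a monomial $Q$, one of the following three rules applies.

\medskip
\noindent\textbf{Rule 1} ($i=j=0$). Write $Q=x^\alpha y^{\alpha'}$. The form $\E$ factors over the $a$ pairs of partners, and so does $Q\exp(t\Theta)$. Thus
\begin{equation}\label{eq_r1}
T_{0,0,m}(Q)=m!\,[t^m]\prod_{r=1}^a\ \sum_{\substack{p,p'\ge0\\ \alpha_r+e_rp=\alpha'_r+e_rp'}}\frac{t^{p+p'}}{p!\,p'!}\,(\alpha_r+e_rp)!\;c_r^{\alpha_r+e_rp}.
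\end{equation}

\noindent\textbf{Rule 2} ($i+j>0$ and $Q$ is reduced). Use
\begin{equation}\label{eq_r2}
T_{i,j,m}(Q)=T_{i-1,j,m}(QF)\ \text{ if } i>0,\qquad T_{0,j,m}(Q)=T_{0,j-1,m}(QG).
\end{equation}

\noindent\textbf{Rule 3} ($i+j>0$ and $Q$ is not reduced). Write $Q=v^{e_v-1}W$ for some variable $v$. Applying (\ref{eq_ibp}) to $U=WF^iG^j\Theta^{m+1}$ gives
\begin{align}
(m+1)\,e_v\,T_{i,j,m}(Q)={}&c_v^{-1}\,T_{i,j,m+1}(\bar vW)-T_{i,j,m+1}(\partial_vW)\nonumber\\
&-i\,T_{i-1,j,m+1}(W\partial_vF)-j\,T_{i,j-1,m+1}(W\partial_vG),\label{eq_r3}
\end{align}
where a term with a zero coefficient is omitted.
\medskip

The purpose of $\Theta$ is visible in (\ref{eq_r3}). The coefficient on the left is a positive integer, whatever $f$ and $g$ may be, so the reduction never meets a singular case. The price is that $m$ increases. We show next that it cannot increase very far.

\begin{theorem}\label{th_algo}
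Let $a,b\ge0$. Let $f$ and $g$ be sequences of integers of at most $L$ bits, with $f_h=0$ for $h>b$ and $g_h=0$ for $h>a$. Then $Z_{i_0,j_0}(f,g)$ can be computed in time polynomial in $i_0+j_0$, $L$, and $\binom{a+b}{a}$.
\end{theorem}
\begin{proof}
After transposing if necessary, assume that $a\le b$. If $a=0$, the answer is $f_0^{i_0}g_0^{j_0}$. So let $a\ge1$. Call a state $(i,j,m,Q)$ \emph{admissible} if $0\le i\le i_0$, $0\le j\le j_0$, $m\ge0$, and the monomial $Q$ satisfies
\begin{equation}\label{eq_adm}
\hgt(Q)\le2a+1,\qquad i+j+\hgt(Q)+\frac m3\le i_0+j_0.
\end{equation}
The target state $(i_0,j_0,0,1)$ is admissible. We check that Rules 2 and 3 express an admissible state in terms of admissible states.
\begin{itemize}
\item In Rule 2, $i+j$ drops by $1$ and $m$ is unchanged. By Lemma~\ref{lem_height}, the height starts below $2a$ and grows by at most $1$. Both inequalities in (\ref{eq_adm}) are preserved.
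\item In the first two terms of Rule 3, $i+j$ is unchanged and $m$ grows by $1$. We have $\hgt(\bar vW)=\hgt(Q)-1+2/e_v\le\hgt(Q)-1/3$. If $\partial_vW\ne0$, its height is $\hgt(Q)-1$. Both inequalities are preserved.
\item In the last two terms of Rule 3, $i+j$ drops by $1$ and $m$ grows by $1$. Every monomial of $W\partial_vF$ or $W\partial_vG$ has height at most $\hgt(W)+1-1/e_v=\hgt(Q)$. Both inequalities are again preserved.
\end{itemize}
In each case, the pair $(i+j,\hgt(Q))$ decreases strictly in lexicographic order. We can therefore evaluate all admissible states in increasing order of this pair, starting with Rule 1. By (\ref{eq_adm}) and Lemma~\ref{lem_height}, their number is at most
\[
2\kappa^7(i_0+1)(j_0+1)(3i_0+3j_0+1).
\]
Rules 2 and 3 have $O(\kappa^2)$ terms. Rule 1 multiplies $a$ power series truncated at order $m\le3(i_0+j_0)$.

It remains to bound the size of the numbers. For an admissible state, the polynomial $QF^iG^j\Theta^m$ has degree at most $\Delta=(b+2)(2a+1+i+j+m)$. Its coefficients become integers after multiplication by $b!^{\,i+j}$, and their absolute values sum to at most $(2^L\kappa^2)^{i+j}(2a)^m$. On a monomial of degree at most $\Delta$, the value of $\E$ is at most $\Delta!$ in absolute value, and its denominator divides $a!^{\,\Delta}$. Hence all entries of the table have polynomially many bits and share a common denominator of polynomial length. The same is true of the coefficients in (\ref{eq_r1})--(\ref{eq_r3}).
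\end{proof}

Taking $f=g$ equal to the indicator of $\{d\}$ and using $\binom{2d}{d}\le4^d$, we obtain the following.

\begin{corollary}\label{cor_regular}
The number of $n\times n$ binary matrices with all line sums equal to $d$ can be computed in time $2^{O(d)}n^{O(1)}$.
\end{corollary}

\section{Code performance in presence of erasures}\label{sec_perf}
\subsection{The erasures that remain after decoding}
We keep $d_1$ and $d_2$ fixed and let the rectangle vary. For $\ell_1,\ell_2\ge0$, define
\[
R_{\ell_1,\ell_2}(z,u)=\sum_{X\in\{0,1\}^{\ell_1\times\ell_2}}z^{|X|}u^{|\core(X)|},\qquad S_{\ell_1,\ell_2}(z)=\sum_w\sigma(\ell_1,\ell_2,w)z^w.
\]
Then $R_{n_1,n_2}=\sum_{s,w}\Psi_{s,w}z^su^w$. A rectangle with no position carries one pattern, so $R_{\ell_1,\ell_2}=1$ if $\ell_1\ell_2=0$. Also $S_{0,0}=1$, while $S_{\ell_1,\ell_2}=0$ if exactly one of $\ell_1,\ell_2$ is zero.

\begin{definition}
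For $0\le i\le\ell_1$ and $0\le j\le\ell_2$, let $A^{\ell_1,\ell_2}_{i,j}(z)=Z_{i,j}(f,g)$, where
\begin{equation}\label{eq_fg}
f_h=\sum_{t=0}^{d_2-1-h}\binom{\ell_2-j}{t}z^{h+t},\qquad g_h=\sum_{t=0}^{d_1-1-h}\binom{\ell_1-i}{t}z^{t}.
\end{equation}
Empty sums are zero.
\end{definition}

This polynomial is given explicitly by Lemma~\ref{lem_cauchy}. It enumerates, by weight, the ways of filling $i$ given rows and $j$ given columns of the rectangle so that all these lines are light. Indeed, fill their $i\times j$ intersection first. A row with $h$ ones there may receive at most $d_2-1-h$ further ones among its other $\ell_2-j$ positions, and similarly for a column. The ones of the intersection are counted once, by the factor $z^h$ in $f_h$.

\begin{theorem}\label{th_rec}
For all $\ell_1,\ell_2\ge0$,
\begin{equation}\label{eq_rec}
\sum_{i=0}^{\ell_1}\sum_{j=0}^{\ell_2}(-1)^{i+j}\binom{\ell_1}{i}\binom{\ell_2}{j}A^{\ell_1,\ell_2}_{i,j}(z)\,R_{\ell_1-i,\ell_2-j}(z,u)=S_{\ell_1,\ell_2}(zu).
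\end{equation}
In particular,
\begin{equation}\label{eq_S}
S_{\ell_1,\ell_2}(z)=\sum_{i=0}^{\ell_1}\sum_{j=0}^{\ell_2}(-1)^{i+j}\binom{\ell_1}{i}\binom{\ell_2}{j}A^{\ell_1,\ell_2}_{i,j}(z)\,(1+z)^{(\ell_1-i)(\ell_2-j)}.
\end{equation}
Since $A^{\ell_1,\ell_2}_{0,0}=1$, these two identities determine every $R_{\ell_1,\ell_2}$.
\end{theorem}
\begin{proof}
Consider the sum of $(-1)^{|J|}z^{|X|}u^{|\core(X)|}$ over all pairs $(X,J)$, where $X$ is an $\ell_1\times\ell_2$ pattern and $J$ is a set of light lines of $X$. We evaluate it in two ways.

First fix $X$. The sum over $J$ vanishes unless $X$ has no light line. In that case $\core(X)=X$. The total is therefore $S_{\ell_1,\ell_2}(zu)$.

Now fix a set $J$ of $i$ rows and $j$ columns. Let $X'$ be the matrix left after deleting these lines from $X$. Whether the lines of $J$ are light depends only on the entries outside $X'$, and those entries are enumerated by $A^{\ell_1,\ell_2}_{i,j}(z)$. A stopping set contained in $X$ cannot meet a light line of $X$, so $\core(X)=\core(X')$. The matrix $X'$ is arbitrary and contributes $R_{\ell_1-i,\ell_2-j}(z,u)$. This proves (\ref{eq_rec}). Setting $u=1$ gives (\ref{eq_S}).
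\end{proof}

\subsection{Independent erasures}
Let each symbol be erased independently with probability $\epsilon<1$. Denote by $P^{\G}_{ew}$ the probability that iterative decoding fails. Denote by $P^{\G}_{es}$ the expected fraction of symbols that remain erased. The correctable patterns are enumerated by $D_{\ell_1,\ell_2}(z)=R_{\ell_1,\ell_2}(z,0)$.

\begin{corollary}\label{cor_perf}
We have $D_{0,0}=1$ and, for $(\ell_1,\ell_2)\ne(0,0)$,
\begin{equation}\label{eq_D}
D_{\ell_1,\ell_2}(z)=\sum_{(i,j)\ne(0,0)}(-1)^{i+j+1}\binom{\ell_1}{i}\binom{\ell_2}{j}A^{\ell_1,\ell_2}_{i,j}(z)\,D_{\ell_1-i,\ell_2-j}(z).
\end{equation}
With $z=\epsilon/(1-\epsilon)$, the error probabilities are exactly
\[
P^{\G}_{ew}=1-(1-\epsilon)^ND_{n_1,n_2}(z),\qquad P^{\G}_{es}=\frac{(1-\epsilon)^N}{N}\,\frac{\partial R_{n_1,n_2}}{\partial u}(z,1).
\]
\end{corollary}
\begin{proof}
Set $u=0$ in (\ref{eq_rec}). The right side vanishes for $(\ell_1,\ell_2)\ne(0,0)$, because the zero matrix then has a light line. The two formulas follow since a pattern $X$ has probability $(1-\epsilon)^Nz^{|X|}$.
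\end{proof}

\begin{example}
Let $d_1=d_2=2$ and $\ell_1=\ell_2=2$. Here $A_{i,j}=A_{j,i}$, and
\begin{gather*}
A_{1,0}=1+2z,\qquad A_{2,0}=(1+2z)^2,\qquad A_{1,1}=1+3z+z^2,\\
A_{2,1}=1+4z+3z^2,\qquad A_{2,2}=1+4z+2z^2.
\end{gather*}
With $D_{1,1}=1+z$ and $D_{1,2}=D_{2,1}=(1+z)^2$, recursion (\ref{eq_D}) gives
\[
D_{2,2}=4A_{1,0}(1+z)^2-2A_{2,0}-4A_{1,1}(1+z)+4A_{2,1}-A_{2,2}=(1+z)^4-z^4.
\]
As expected, only the full square is uncorrectable. For the code $[12,10,3]^{\otimes2}$, the same recursion accounts for all $2^{144}$ patterns with a table of $13\times13$ polynomials, and the partitions involved have parts $1$ and $2$ only.
\end{example}

\subsection{Complexity}
Theorem~\ref{th_algo} applies directly to (\ref{eq_fg}), which settles the case of high-rate components. By counting zeros in place of ones, we also cover low rates and mixed rates.

\begin{theorem}\label{th_main}
Let $\delta_i=\min(d_i,k_i)$. All the numbers $\Psi_{s,w}$, and hence all the numbers $\tau_w$ and the polynomials $P^{\G}_{ew}(\epsilon)$ and $P^{\G}_{es}(\epsilon)$, can be computed exactly in time polynomial in $N$ and $\binom{\delta_1+\delta_2}{\delta_1}$.
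\end{theorem}
\begin{proof}
Once the $O(N^2)$ polynomials $A^{\ell_1,\ell_2}_{i,j}$ with $\ell_1\le n_1$ and $\ell_2\le n_2$ are known, Theorem~\ref{th_rec} yields $R_{n_1,n_2}$ in time polynomial in $N$. It remains to compute them.

Fix $\ell_1,\ell_2$, and put $a=\delta_1-1$ and $b=\delta_2-1$. If $d_2\le k_2$, call a row \emph{special} when it is light. It then has at most $b$ ones. If $d_2>k_2$, call a row special when it is heavy. It then has at most $\ell_2-d_2\le k_2-1=b$ zeros. Define special columns in the same way from $d_1$ and $k_1$.

Let $U_{i,j}(z)$ enumerate the $\ell_1\times\ell_2$ patterns whose first $i$ rows and first $j$ columns are special. Filling the intersection first, we find
\[
U_{i,j}(z)=(1+z)^{(\ell_1-i)(\ell_2-j)}Z_{i,j}(f,g).
\]
Here $f_h$ and $g_h$ are the sums in (\ref{eq_fg}), now taken over those $t$ for which a line of weight $h+t$ is special. We set $f_h=0$ for $h>j$ and $g_h=0$ for $h>i$. Then $f$ is supported on $[0,b]$ or on $[j-b,j]$, and $g$ is supported on $[0,a]$ or on $[i-a,i]$.

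The polynomial $Z_{i,j}(f,g)$ has degree at most $N$. We evaluate it at $z=0,1,\ldots,N$ and interpolate. At these points, $f$ and $g$ are integer sequences with polynomially many bits. Complementing the $i\times j$ matrix replaces $f_h$ by $f_{j-h}$ and $g_h$ by $g_{i-h}$, so we may assume that $f$ is supported on $[0,b]$. If $g$ is supported on $[0,a]$, we apply Theorem~\ref{th_algo}. Otherwise, a contributing matrix has at most $ib$ ones and at most $ja$ zeros, and there are three cases.
\begin{itemize}
\item If $i>2a$ and $j>2b$, then $ib+ja<ij$. No matrix contributes, and $Z_{i,j}=0$.
\item If $i\le2a$, then $g$ is supported on $[0,2a]$. We apply Theorem~\ref{th_algo} with the bounds $(2a,b)$.
\item If $j\le2b$, we complement the matrix and apply Theorem~\ref{th_algo} with the bounds $(a,2b)$.
\end{itemize}
The cost is as claimed, because $\binom{2a+b}{b}=\prod_{r=1}^b(1+2a/r)\le\binom{a+b}{a}^2$, and likewise $\binom{a+2b}{a}\le\binom{a+b}{a}^2$.

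Finally, we pass from special lines to light lines. If special rows are heavy, replace $U_{i,j}$ by $\sum_{i'}(-1)^{i'}\binom{i}{i'}U_{i',j}$. By inclusion-exclusion, this requires the first $i$ rows to be light. Do the same in the index $j$ if special columns are heavy. The result is $(1+z)^{(\ell_1-i)(\ell_2-j)}A^{\ell_1,\ell_2}_{i,j}(z)$, and one division completes the computation.
\end{proof}

\begin{corollary}\label{cor_time}
The running time in Theorem~\ref{th_main} is at most
\[
2^{O\left(\sqrt{\min(d_1d_2,\;k_1k_2)}\right)}\,N^{O(1)}.
\]
It is polynomial in $N$ if $\delta_1\delta_2=O(\log^2N)$, and also if one of $d_1,d_2,k_1,k_2$ is bounded.
\end{corollary}
\begin{proof}
Since $\ln(1+t)\le\sqrt t$, we have $\binom{\delta_1+\delta_2}{\delta_1}=\prod_{r=1}^{\delta_1}(1+\delta_2/r)\le e^{2\sqrt{\delta_1\delta_2}}$. The same product is at most $(1+N)^{\delta_1}$, and by symmetry it is at most $(1+N)^{\delta_2}$.
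\end{proof}

For the remaining parameters, $\tau_w$ can at least be approximated. A recent preprint \cite{OpenAI} gives a fully polynomial randomized approximation scheme for the number of non-negative integer matrices with prescribed line sums and prescribed bounds on the entries. Border an $\ell_1\times\ell_2$ pattern with a column and a row that record the number of zeros in each line. Then $\sigma(\ell_1,\ell_2,w)$ counts the matrices with row sums $(\ell_2,\ldots,\ell_2,\beta)$ and column sums $(\ell_1,\ldots,\ell_1,\beta)$, whose entries are bounded by $1$ in the pattern, by $\ell_2-d_2$ in the last column, by $\ell_1-d_1$ in the last row, and by $0$ in the corner. Granting that result, (\ref{eq_tau2}) gives such a scheme for $\tau_w$, for all parameters. Nothing else in this paper depends on \cite{OpenAI}.

\section{Conclusions}
We enumerated the stopping sets of MDS-based product codes for all sizes and all component distances. One recursion then gave the exact distribution of the erasures left by iterative decoding. The whole distribution can be computed in time $2^{O(\sqrt{d_1d_2})}N^{O(1)}$. The exponents in our bounds were not optimized, and we do not report an implementation. Two problems remain open.

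\noindent$\bullet$ In enumerative combinatorics. Our formulas hold for all parameters, but we did not obtain an exact algorithm that is polynomial in $N$ for all of them. For square codes with rates bounded away from $0$ and $1$, our bound is $2^{O(\sqrt N)}$. A polynomial algorithm for $\tau_w$ would give $\sigma(n,n,dn)$ by binomial inversion of (\ref{eq_tau2}) with $d_1=d_2=d$. It would thus count $d$-regular bipartite graphs in time polynomial in $n$ for every $d$, and we know of no such algorithm.

\noindent$\bullet$ In coding theory. We counted the failures of the iterative decoder only. Under maximum-likelihood decoding, the correctable patterns depend on the component codes and not just on their parameters. For generic components in large characteristic, they are the independent sets of a bipartite rigidity matroid \cite{BDGGL}. Their enumeration for all weights is not addressed here.

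\begin{thebibliography}{99}
\bibitem{Elias} P. Elias, ``Error-free coding,'' \emph{IRE Trans. Inf. Theory}, vol. 4, pp. 29--37, 1954.
\bibitem{Di} C. Di, D. Proietti, I. E. Telatar, T. J. Richardson, and R. L. Urbanke, ``Finite-length analysis of low-density parity-check codes on the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, no. 6, 2002.
\bibitem{Sendrier} N. Sendrier, ``Codes correcteurs d'erreurs \`a haut pouvoir de correction,'' Ph.D. thesis, Universit\'e Paris 6, 1991.
\bibitem{Tolhuizen} L. M. G. M. Tolhuizen, ``More results on the weight enumerator of product codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, no. 9, 2002.
\bibitem{Rosnes} E. Rosnes, ``Stopping set analysis of iterative row-column decoding of product codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 4, 2008.
\bibitem{SSV} M. Schwartz, P. H. Siegel, and A. Vardy, ``On the asymptotic performance of iterative decoders for product codes,'' in \emph{Proc. IEEE ISIT}, 2005, arXiv:cs/0508085.
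\bibitem{Justesen} J. Justesen, ``Performance of product codes and related structures with iterated decoding,'' \emph{IEEE Trans. Commun.}, vol. 59, no. 2, 2011.
\bibitem{Stones} R. J. Stones, ``Computing the number of $h$-edge spanning forests in complete bipartite graphs,'' \emph{Discrete Math. Theor. Comput. Sci.}, vol. 16, no. 1, 2014.
\bibitem{JB} F. Jardel and J. J. Boutros, ``Edge coloring and stopping sets analysis in product codes with MDS components,'' arXiv:1603.01468, 2016.
\bibitem{HBW} L. Holzbaur, H. Bartz, and A. Wachter-Zeh, ``Improved decoding and error floor analysis of staircase codes,'' \emph{Des. Codes Cryptogr.}, vol. 87, 2019, arXiv:1704.01893.
\bibitem{CM26} A. Chvanov and N. Malkovsky, ``Anchored iterative decoding of Reed--Solomon product codes for high-rate magnetic tape storage,'' arXiv:2611.09366, 2026.
\bibitem{Read} R. C. Read, ``The enumeration of locally restricted graphs (I),'' \emph{J. London Math. Soc.}, vol. 34, pp. 417--436, 1959.
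\bibitem{Gessel} I. M. Gessel, ``Symmetric functions and P-recursiveness,'' \emph{J. Combin. Theory Ser. A}, vol. 53, pp. 257--285, 1990.
\bibitem{MH} J. W. Miller and M. T. Harrison, ``Exact sampling and counting for fixed-margin matrices,'' \emph{Ann. Statist.}, vol. 41, no. 3, pp. 1569--1592, 2013.
\bibitem{Kuzelka} O. Ku\v{z}elka, ``Weighted first-order model counting in the two-variable fragment with counting quantifiers,'' \emph{J. Artif. Intell. Res.}, vol. 70, 2021.
\bibitem{ChM} F. Chyzak and M. Mishna, ``Differential equations satisfied by generating functions of 5-, 6-, and 7-regular labelled graphs: a reduction-based approach,'' arXiv:2406.04753, 2024.
\bibitem{Robinson} R. W. Robinson, ``Counting labeled acyclic digraphs,'' in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, pp. 239--273.
\bibitem{Griffiths} P. A. Griffiths, ``On the periods of certain rational integrals I, II,'' \emph{Ann. of Math.}, vol. 90, 1969.
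\bibitem{Lauder} A. G. B. Lauder, ``Deformation theory and the computation of zeta functions,'' \emph{Proc. London Math. Soc.}, vol. 88, pp. 565--602, 2004.
\bibitem{OpenAI} OpenAI, ``An FPRAS for cell-bounded contingency tables,'' preprint, github.com/openai/math, Sept. 2026.
\bibitem{BDGGL} J. Brakensiek, M. Dhar, J. Gao, S. Gopi, and M. Larson, ``Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes,'' arXiv:2405.00778, 2024.
\end{thebibliography}
\end{document}
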